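# Partial Order Reduction in Polynomial Time per Trace for Blocking Systems and Reachability Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial order reduction aims to analyse a concurrent system at a cost governed by its number of Mazurkiewicz traces. When actions can block one another, the existing general trace-optimal algorithms solve NP-hard subproblems, and the existing reductions for games give no bound of this kind. We present an algorithm that lists the maximal traces of a terminating system with polynomial delay and in polynomial space. It applies to programs with locks and await statements, to client/server systems, and to weighted Petri nets with inhibitor arcs. We then consider reachability games with trace-invariant objectives. Games without mixed states are solved in polynomial time per trace and polynomial space. General terminating Petri net games are solved in polynomial time per trace that is maximal or ends in a mixed state. Finally, we show that the cost of mixed states is unavoidable: the problem is PSPACE-complete for acyclic safe nets that have no more maximal traces than transitions.

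## 1. Introduction

Many runs of a concurrent system differ only in the order of independent actions. Partial order reductions [Val91, Pel93, God96] try to examine one run from each class of such runs, called a *trace*. Bønneland, Jensen, Larsen, Muñiz and Srba [BJL+21a] brought this idea to reachability games between a controller and its environment. Their stable stubborn sets preserve the winner and often save much work. However, they may retain exponentially more states than there are traces, and they prune nothing in *mixed* states, where both players can move.

We ask whether a system or a game can always be analysed in polynomial time per trace. Let $n$ be the size of a terminating system, $L$ the length of its longest run and $\tau$ its number of maximal traces. Let $\mu$ be the number of traces that end in a mixed state. We prove the following results.

1. The maximal traces can be listed, each exactly once, with delay and space $\mathrm{poly}(n,L)$, even when actions enable and disable one another (Theorem 3.5 and Corollary 4.4).
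2. Games without mixed states can be solved in time $\tau\cdot\mathrm{poly}(n,L)$ and space $\mathrm{poly}(n,L)$. A stateful variant handles cyclic games with turns of bounded length (Theorem 3.7).
3. Weighted Petri net games with inhibitor arcs can be solved in time $(\tau+\mu)\cdot\mathrm{poly}(n,L)$ (Theorem 4.10).
4. Unless P = PSPACE, they cannot be solved in time $\mathrm{poly}(n,L,\tau)$ (Theorem 5.2).

For games we make the usual assumption that equivalent runs agree on whether they visit the goal.

*Related Work.* Dynamic partial order reduction [FG05] was made trace-optimal in [AAJS14], at the price of exponential memory. Polynomial memory was achieved in [KMGV22, AAD+24] for programs that communicate by non-blocking memory accesses. Particular blocking constructs, such as await loops, are treated in [JLS22, KMV23].

General blocking has remained an obstacle. The unfolding-based algorithm of [RSSK15] computes so-called alternatives, and Nguyen et al. [NRS+18] proved this task NP-complete, even for programs with mutexes. The trace-optimal algorithm of Herbreteau et al. [HLPW24] for client/server systems uses an NP-complete oracle. Both subproblems ask whether a given branch of a depth-first search contains a new trace, a question that our algorithm never asks. To our knowledge, polynomial delay was not known for these models, with or without a space bound. Unless P = NP, one cannot efficiently come polynomially close to the smallest reduced *state space* [HLW25]. This is one reason to measure cost in traces.

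Reductions for games have also been developed for timed games [BJL+21b], parity games [NWW20] and imperfect-information strategies [JPDM18]. These works give conditions for correctness, but do not bound the running time by the number of traces.

Several of our tools come from other areas. We use reverse search [AF96], and our starting point is the enumeration of maximal independent sets by greedy completion [TIAS77, MU04]. Ordering events by layers has a precedent in [CGMV19]. These algorithms take an explicit ground set, whereas a single trace may have exponentially many conflicting extensions. Our parent function is designed to overcome this difficulty. Lemma 4.3 is the conjunctive predicate detection of Garg and Waldecker [GW94], run backwards. The summation in Section 4 is in the spirit of fast zeta transforms on lattices [BHK+16].

## 2. Preliminaries

We use the game model of [BJL+21a].

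**Definition 2.1 (Game).** A *game* consists of a deterministic labelled transition system over a finite set of actions $A=A_1\uplus A_2$, an initial state $s_0$ and a set of states $\mathit{Goal}$. A state is a *deadlock* if it enables no action. It is *mixed* if it enables actions from both $A_1$ and $A_2$. Otherwise it is a *player $i$ state*, where $A_i$ contains its enabled actions. The game is *non-mixed* if no reachable state is mixed.

In each step, player 1 proposes one of her enabled actions if she has any. Player 2 then executes either the proposal or one of his own enabled actions. Player 1 wins if the play visits $\mathit{Goal}$. Thus the *winning* states form the least set that contains $\mathit{Goal}$ and every non-deadlock state such that

- all its $A_2$-successors are winning, and
- if it has an $A_1$-successor, then it has a winning one.

When ownership and goals are irrelevant, we speak of a *system*.

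**Definition 2.2 (Independence).** An *independence relation* is an irreflexive symmetric relation $I$ on $A$ with the following property. If $a\mathrel{I}b$ and $s\xrightarrow{a}s'$ for a reachable state $s$, then $b$ is enabled in $s$ iff it is enabled in $s'$, and in that case $ab$ and $ba$ lead from $s$ to the same state. Actions not related by $I$ are *dependent*. Two words are *equivalent* if one is obtained from the other by swapping adjacent independent actions.

We fix such a relation and a total order on $A$. We represent traces through their Foata normal form [DR95].

**Definition 2.3 (Events and Traces).** Let $a_1\cdots a_k$ be executable in $s_0$. The *height* of position $j$ is
$$h_j=1+\max\{h_i\mid i<j,\ a_i\text{ and }a_j\text{ are dependent}\},\qquad\text{where }\max\emptyset=0.$$
The pair $(h_j,a_j)$ is an *event* with label $a_j$. The *trace* of the word is the set of its $k$ events.

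We order all events lexicographically, by height first, and identify them with the integers $1,2,\dots$ in this order. The symbols $<$, $\min$ and $\max$ refer to this total order. Events are dependent if their labels are.

The *causal order* of a trace is generated by the pairs $e<f$ of dependent events in it. A *prefix* of a trace $z$ is a causally downward closed subset $x$ of $z$. We write $x\preceq z$, and $x\prec z$ if also $x\neq z$. Intersections of prefixes of $z$ are prefixes of $z$, and among these prefixes $\preceq$ is just inclusion. We shall need two particular prefixes:

- $z_{<e}=\{f\in z\mid f<e\}$;
- $z\ominus f$, the greatest prefix of $z$ that does not contain $f$. By convention $z\ominus 0=z$.

Equivalent words lead to the same state, so by part (1) of the next lemma every trace $x$ has a state. If that state enables $a$, then executing $a$ gives a trace $x\cdot a=x\cup\{e\}$. We say that $a$ and $e$ are *enabled at* $x$, and write $x+e$ for this trace. A *path* is a sequence of such steps. A trace is *maximal* if it enables nothing. It is *mixed*, or a *player $i$ trace*, according to its state.

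**Lemma 2.4.**

1. *Two executable words are equivalent iff they have the same trace.*
2. *Prefixes of traces are traces, and $x\preceq z$ iff there is a path from $x$ to $z$. One such path, the* increasing path*, adds the events of $z\setminus x$ in increasing order.*
3. *Let $e$ be enabled at $x$. An event $f$ independent of $e$ is enabled at $x$ iff it is enabled at $x+e$. An event that is dependent on $e$ and enabled at $x+e$ is greater than $e$.*

*Proof.* Swapping adjacent independent actions changes no height, and dependent events occur in a word in increasing order. Hence a word can be sorted by such swaps into any listing of its events that respects the causal order. Sorting into increasing order gives (1). For (2), list $x$ and then $z\setminus x$ in increasing order. Conversely, an appended event is never causally below an earlier one. Part (3) follows from Definitions 2.2 and 2.3. ∎

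Systems are given implicitly. The number $n$ bounds $|A|$, the size of the description and the size of each reachable state. Successors, the relation $I$ and membership in $\mathit{Goal}$ are computable in time $\mathrm{poly}(n)$. The *delay* of a listing algorithm bounds its running time before the first output, between consecutive outputs and after the last output.

## 3. Trace Enumeration

In this section we work with general systems and games under the following conditions.

**Definition 3.1 (Conditions).**

- **T** Every word executable in $s_0$ has length at most $L$.
- **P** There is a procedure $\mathit{Top}(z,a)$, running in time $\mathrm{poly}(n,|z|)$, that returns a list of prefixes of the trace $z$ that enable $a$. Every prefix of $z$ that enables $a$ is a prefix of some member of the list.
- **O** The runs of two equivalent executable words either both visit $\mathit{Goal}$ or both avoid it.

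Conditions **P** and **O** are required with any reachable state in the role of $s_0$.

Condition **T** is termination. Condition **P** concerns only a run that has already been executed: it asks for the latest points of that run at which $a$ was possible. It does not restrict which actions may block each other, and we verify it for programs and Petri nets in Section 4. Condition **O** is needed only for games.

Assume **T** and **P**. We shall arrange the maximal traces in a tree in which parents and children can be computed in polynomial time.

For a trace $x$, let $\mathit{comp}(x)$ be the maximal trace obtained from $x$ by repeatedly adding the least enabled event. The root of the tree is $z_0=\mathit{comp}(\emptyset)$. For distinct maximal traces, write $p\sqsubset z$ if the least event of their symmetric difference belongs to $p$. This is a strict total order.

Let $z\neq z_0$ be a maximal trace. Then some event $e\in z$ is not the least event enabled at $z_{<e}$. The greatest such $e$ is the *pivot* of $z$, and $x=z_{<e}$ is the *base* of $z$. Let $a$ be the label of $e$. Relative to $z$, we call a trace $y$ *early* if $x\preceq y$ and $y_{<e}\neq x$.

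**Lemma 3.2.** *With this notation:*

1. *$z=\mathit{comp}(x+e)$, and $\mathit{comp}(x)$ is early;*
2. *if $y$ is early, then $\min(y\setminus x)$ is smaller than $e$ and dependent on $a$;*
3. *if $p$ is early and maximal, then $p\sqsubset z$.*

*Proof.* (1) After $e$, the increasing path to $z$ always takes the least enabled event. At $x$, the least enabled event is smaller than $e$.

(2) The event $f=\min(y\setminus x)$ is smaller than $e$ because $y$ is early. It is enabled at $x$ by Lemma 2.4(2). Suppose that it is independent of $a$. Then it is enabled at $x+e$, so the first event added by $\mathit{comp}(x+e)$ is at most $f$. By (1), that event belongs to $z_{<e}\setminus x$, which is empty.

(3) We have $z_{<e}=x\subsetneq p_{<e}$. ∎

The trace $\mathit{comp}(x)$ is a natural candidate for the parent of $z$, but this choice can give a trace exponentially many children. We therefore move towards $z$ for as long as we can remain early.

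**Algorithm 1:** $\mathit{Parent}(z)$, for a maximal trace $z\ne z_0$ with base $x$ and pivot label $a$

```
p := comp(x);  u := p
while Top(u, a) contains an early trace do
    y := the first early trace in Top(u, a)
    f := min(y \ x)
    p := comp(y · a)
    u := y ⊖ f
return p
```

Each iteration removes an event from $u$, so the algorithm runs in polynomial time. The trace $p$ is always maximal and early. Hence $\mathit{Parent}(z)\sqsubset z$.

**Example 3.3.** Let $b$ and $c$ read a variable and let $a$ write it, each once, with $b<c<a$. The maximal traces are those of $bca$, $bac$, $cab$ and $abc$, and the first is the root. For $abc$ the base is empty. The loop finds first $y=bc$ and then $y=c$, so the parent is $cab$. With $k$ readers, taking $\mathit{comp}(x)$ as the parent would attach all $2^k-1$ other traces to the root.

The next lemma is the central step. It shows that a trace can be recovered from its parent with only polynomially many guesses.

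**Lemma 3.4.** *Let $z\neq z_0$ be a maximal trace with base $x$ and pivot $e$ labelled $a$, and let $p=\mathit{Parent}(z)$. Then there are $f\in p\cup\{0\}$ and $k\in\mathit{Top}(p\ominus f,a)$ such that $x=k_{<e}$.*

*Proof.* There are two cases.

Case (1): The loop is not entered. Take $f=0$. The prefix $x$ of $p$ enables $a$, so $x\preceq k$ for some $k\in\mathit{Top}(p,a)$. The loop condition failed, so $k$ is not early. Thus $k_{<e}=x$.

Case (2): The loop is entered. Let $y$ and $f$ have their last values, and write $y\cdot a=y+e'$. Then $x\preceq y\prec y+e'\preceq p$, and $\mathit{Top}(y\ominus f,a)$ contains no early trace. Since $x$ enables $a$ and $f\notin x$, there is $k\in\mathit{Top}(p\ominus f,a)$ with $x\preceq k$. It remains to show that $k$ is not early.

By Lemma 3.2(2), the event $f\in y$ is dependent on $a$. It is therefore causally below $e'$, and so $e'\notin k$. Any other event of $p\setminus y$ that is dependent on $a$ is causally comparable with $e'$. It must be above $e'$, because $y+e'$ is a prefix of $p$, and so it is not in $k$ either. We conclude that
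$$\text{all events of }k\setminus y\text{ are independent of }a.\tag{1}$$

The trace $k$ enables $a$, and it is reached from $k\cap y$ by events independent of $a$. By Definition 2.2, $k\cap y$ also enables $a$. It is a prefix of $y\ominus f$, so $k\cap y\preceq k'$ for some $k'\in\mathit{Top}(y\ominus f,a)$. In particular $x\preceq k'$.

Suppose that $k$ is early, and let $g=\min(k\setminus x)$. By Lemma 3.2(2), $g<e$ and $g$ is dependent on $a$. By (1) we have $g\in k\cap y\subseteq k'$. Hence $k'$ is early, a contradiction. ∎

We can now prove the first main theorem.

**Theorem 3.5 (Trace Enumeration).** *The maximal traces of a system satisfying **T** and **P** can be listed, each exactly once, with delay and space $\mathrm{poly}(n,L)$.*

*Proof.* Every maximal trace other than $z_0$ has a parent that is smaller in $\sqsubset$. Hence the parent function defines a tree on all maximal traces, rooted at $z_0$.

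To compute the children of $p$, consider all $f\in p\cup\{0\}$, all $a\in A$, all $k\in\mathit{Top}(p\ominus f,a)$ and all initial segments $x$ of the increasing listing of $k$. Whenever $x$ enables $a$, form $z=\mathit{comp}(x\cdot a)$. Keep $z$ if $z\neq z_0$ and $\mathit{Parent}(z)=p$. By Lemmas 3.2(1) and 3.4, this finds every child. There are polynomially many candidates, so we can sort the children and remove duplicates in polynomial time.

We traverse the tree depth first, storing only the current node and the parity of its depth. On leaving a node, we recompute its parent and the parent's list of children in order to find the next sibling. Thus every step takes polynomial time and space.

We output a node of even depth when we enter it, and a node of odd depth when we leave it. Two consecutive steps either enter a node and its child, leave a node and its parent, enter and leave the same leaf, or leave a node and enter its sibling. In each case one of the two steps produces an output. The delay is therefore polynomial. ∎

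The tests above execute auxiliary runs, and these may repeat traces. The theorem includes this work in the delay.

**Remark 3.6.** A non-terminating system can be explored up to any causal depth $D$. Take its traces of height at most $D$ as states. The relation $I$ remains an independence relation, and **T** holds with $L=D|A|$. For **P**, delete from $z$ the events of height $D$ that are dependent on $a$, and then call $\mathit{Top}$. The trace of every run with at most $D$ steps is a prefix of a listed trace.

For non-mixed games we apply the theorem to one player at a time. A *turn* from a player $i$ state $s$ is a maximal trace of the system that starts in $s$ and uses only actions from $A_i$.

**Theorem 3.7 (Non-Mixed Games).** *Consider a non-mixed game satisfying **P** and **O**.*

1. *If it satisfies **T** and has $\tau$ maximal traces, then it can be solved in time $\tau\cdot\mathrm{poly}(n,L)$ and space $\mathrm{poly}(n,L)$.*
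2. *Suppose instead that it has finitely many reachable states and that neither player can make more than $L$ consecutive moves. Let $E$ be the total number of turns from the states that are reachable from $s_0$ by sequences of turns. Then it can be solved in time $(E+1)\cdot\mathrm{poly}(n,L)$.*

*Proof.* As no state is mixed, all states of a turn except the last belong to the same player. The last belongs to the opponent or is a deadlock. A play is therefore a sequence of turns, each chosen by a single player. The trace of a turn determines its final state and, by **O**, whether it visits $\mathit{Goal}$. So we may treat turns as single moves. Theorem 3.5 lists the turns from any state with polynomial delay and space.

For (2), build the graph of turns, redirect the turns that visit $\mathit{Goal}$ to a target vertex, and compute player 1's attractor of that vertex. The case where $s_0$ is a deadlock is trivial.

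For (1), evaluate the tree of all sequences of turns recursively, keeping one enumerator for each of its at most $L$ levels. Adjacent independent actions in an executable word are enabled in a common state, so they belong to the same player. Hence no swap crosses the boundary of a turn, and distinct leaves of the tree give distinct maximal traces. The tree thus has at most $\tau(L+1)$ nodes. ∎

## 4. Programs and Petri Net Games

We first verify Condition **P** in two models, and then treat mixed states.

A *guarded program* has a finite set of variables, and its states are their valuations. Each action accesses a declared set of variables and writes a declared subset of them. Its guard and the values it writes are polynomial-time functions of the accessed variables. Distinct actions may be declared independent if neither writes a variable that the other accesses. This gives an independence relation.

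**Lemma 4.1.** *For every fixed $k$, guarded programs in which each guard depends on at most $k$ declared variables satisfy **P**.*

*Proof.* In a trace $z$, the writes to a variable form a causal chain. The value of the variable after a prefix of $z$ depends only on how many of these writes the prefix contains.

Let the guard of $a$ depend on $v_1,\dots,v_k$. For each $(j_1,\dots,j_k)\in\{0,\dots,|z|\}^k$, compute the greatest prefix of $z$ with at most $j_i$ writes to $v_i$ for all $i$. Return those that enable $a$. If a prefix $x$ enables $a$, then the candidate for its own write counts contains $x$ and has the same counts. That candidate is therefore returned. ∎

The case $k=2$ includes threads with locks, semaphores, bounded channels and await statements: a guard inspects the local state of one thread and one shared object. It also includes the client/server systems of [HLPW24], with one variable for each process.

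**Definition 4.2 (Petri Net Game).** A *Petri net game* has a finite set of places, transitions $A=A_1\uplus A_2$, arc weights $W(q,a),W(a,q)\in\mathbb N$, inhibitor weights $H(q,a)\in\mathbb N\cup\{\infty\}$, an initial marking and a polynomial-time decidable set of goal markings. A marking $M$ enables $a$ if $W(q,a)\le M(q)<H(q,a)$ for all places $q$. Firing $a$ adds $W(a,q)-W(q,a)$ tokens to each place $q$.

A transition *changes* $q$ if this difference is nonzero. It *touches* $q$ if an ordinary or inhibitor arc connects them. An irreflexive symmetric relation $I$ is *admissible* if no transition changes a place touched by a transition independent of it. Admissible relations are independence relations, and we fix one.

Condition **O** holds if $\mathit{Goal}$ is closed under firing. It also holds if $\mathit{Goal}$ depends only on a set $Q$ of places and all transitions that change places in $Q$ are pairwise dependent. So **O** can always be enforced by shrinking $I$. Under **T**, markings have size polynomial in the size of the net and $\log L$.

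A *box* is a set of markings given by one interval for each place. The markings that enable a transition form a box.

**Lemma 4.3.** *Let $z$ be a trace and $B$ a box. If some prefix of $z$ has its marking in $B$, then there is a greatest such prefix. In polynomial time we can find it or report that none exists.*

*Proof.* If the marking of $z$ is in $B$, return $z$. Otherwise it violates the interval of some place $q$. If no event of $z$ changes $q$, then no prefix qualifies. Otherwise the events that change $q$ form a causal chain. Let $f$ be the last of them. Every prefix containing $f$ violates the same interval, so we replace $z$ by $z\ominus f$ and repeat. ∎

**Corollary 4.4.** *The maximal traces of a terminating weighted Petri net with inhibitor arcs, or of a terminating program as in Lemma 4.1, can be listed with delay and space $\mathrm{poly}(n,L)$.*

For the rest of the section, fix a Petri net game satisfying **T** and **O**, with $\tau$ maximal traces and $\mu$ mixed traces. Its events lie in $\{1,\dots,R\}$, where $R=L|A|$.

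We assign a winner to every trace. A maximal trace is *won by player 1* if its runs visit $\mathit{Goal}$. Any other trace is won by player 1 if all its $A_2$-successors are and, in case it has $A_1$-successors, one of them is. All remaining traces are *won by player 2*.

By backward induction, a trace is won by player 1 iff its runs visit $\mathit{Goal}$ or its state is winning. We must therefore find the winner of $\emptyset$. Note that a player $i$ trace is won by player $i$ iff one of its successors is.

The total number of traces can be exponentially larger than $\tau+\mu$. We shall evaluate only the following ones.

**Definition 4.5 (Landmark).** A *landmark* is the empty trace or a trace of the form $x+e$ such that

- **L1** $x$ is mixed, or
- **L2** $x\cdot d$ is mixed for some action $d$ enabled at $x$, or
- **L3** every action enabled at $x$ is dependent on $e$.

The set of landmarks is denoted by $X$.

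Nonempty mixed traces are landmarks by **L2**, and nonempty maximal traces are landmarks by **L3**.

Call a set $F$ of traces *tame* if, for every trace $y$, the members of $F$ that are prefixes of $y$ have a greatest element $\mathit{top}_F(y)$ whenever there are any. We also require that this element, or its absence, can be computed in polynomial time.

**Lemma 4.6.** *The set $X$ can be computed in time $(\tau+\mu)\cdot\mathrm{poly}(n,L)$. It is a union of polynomially many tame sets.*

*Proof.* We first show that
$$\text{if }x+e\preceq y\text{ and }\mathbf{L3}\text{ holds for }x\text{ and }e,\text{ then }x=y\ominus e.\tag{2}$$
Clearly $x\preceq y\ominus e$. If they differ, let $f$ be the least event of the difference. It is enabled at $x$. It is not causally above $e$, and it is not below $e$ because $x+e$ is a prefix. So $f$ is independent of $e$, contrary to **L3**.

To compute $X$, we extend the net by a marked place that every old transition tests with a self-loop. For each $b\in A_1$ and $c\in A_2$, we add a stop transition that is dependent on all transitions. It consumes the new token, and it tests the enabling conditions of $b$ and $c$ by self-loops and inhibitor arcs. The relation $I$ remains admissible.

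The maximal traces of the extended net are the old maximal traces and the mixed traces followed by a stop. There are at most $\tau+\mu|A|^2$ of them, and Corollary 4.4 lists them. Each mixed trace gives at most $|A|$ landmarks through **L1** and at most $L|A|$ through **L2**. By (2), the **L3** landmarks are among the traces $(z\ominus e)+e$ with $z$ maximal and $e\in z$.

For the second claim, note that $\{\emptyset\}$ is tame, and fix an event $e$. The **L3** landmarks $x+e$ form a tame set by (2). For fixed $b\in A_1$ and $c\in A_2$, the markings that enable both form a box. For fixed $d$, so do the markings that enable $d$ and enable both $b$ and $c$ after $d$. It thus suffices to show that, for any box $B$, the set
$$F=\{x+e\mid\text{the marking of }x\text{ is in }B\}$$
is tame.

Given $y$, use Lemma 4.3 to find the greatest prefix $x^*$ of $y\ominus e$ with marking in $B$. Suppose that some $x+e\in F$ is a prefix of $y$. Then $x\preceq x^*$, so $x^*$ contains all causal predecessors of $e$ in $y$. Hence $x^*+e$ is a prefix of $y$, and it is the greatest one in $F$. So we only have to test whether $x^*$ exists and $x^*\cup\{e\}\preceq y$. ∎

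For landmarks $x\prec z$, write $x\Rightarrow z$ if the increasing path from $x$ to $z$ contains no landmark other than its endpoints. Between landmarks, the players need only increasing paths.

**Lemma 4.7.** *Let $x\in X$ be a player $i$ trace. Then $x$ is won by player $i$ iff $x\Rightarrow z$ for some landmark $z$ won by player $i$.*

*Proof.* We begin with an observation. If $y$ is a player $i$ trace and $y+e\notin X$, then $y+e$ is a player $i$ trace. Indeed, since **L3** fails, some action of player $i$ remains enabled after $e$. Moreover, $y+e$ is not mixed, as mixed traces are landmarks.

If $x\Rightarrow z$, then by the observation all traces before $z$ on the increasing path are player $i$ traces. So if $z$ is won by player $i$, then so is $x$.

Conversely, let $x$ be won by player $i$. Call a nonempty path from $x$ *good* if it ends in a landmark won by player $i$ and all its earlier traces are player $i$ traces. A good path exists: follow successors won by player $i$ until a landmark is reached.

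Among the shortest good paths, choose the one whose sequence of events is lexicographically least. All traces on it are won by player $i$. As it is shortest, it has no interior landmark. We show that it is increasing.

Suppose that it contains consecutive traces $y$, $y+e$ and $y+e+f$ with $f<e$. By Lemma 2.4(3), the events $e$ and $f$ are independent, so we may pass through $y+f$ instead of $y+e$. The trace $y+f$ enables the event $e$ of player $i$. It is not mixed, since otherwise $y+e$ would be a landmark by **L2**. Hence it is a player $i$ trace. The new path is good, equally long and lexicographically smaller, a contradiction. ∎

Testing all pairs of landmarks now solves the game in time $|X|^2\cdot\mathrm{poly}(n,L)$. To obtain a linear bound, we count the winning $\Rightarrow$-successors without listing them.

Fix a player $i$. Let $w(z)=1$ if $z$ is won by player $i$, and $w(z)=0$ otherwise. For $x\in X$ and $0\le\theta\le R$, define
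$$U(x,\theta)=\{z\in X\mid x\prec z,\ \min(z\setminus x)>\theta\},\qquad
\kappa(x,\theta)=\sum_{z\in U(x,\theta),\ x\Rightarrow z}w(z).$$

**Lemma 4.8.** *For all $x\in X$ and $0\le\theta\le R$,*
$$\kappa(x,\theta)=\sum_{z\in U(x,\theta)}\Big(w(z)-\kappa\big(z,\max(z\setminus x)\big)\Big).$$

*Proof.* Group the traces $z\in U(x,\theta)$ for which $x\Rightarrow z$ fails by the last interior landmark $y$ on the increasing path from $x$ to $z$. Then $y\in U(x,\theta)$. The group of $y$ consists exactly of the landmarks $z$ with $y\Rightarrow z$ and $\min(z\setminus y)>\max(y\setminus x)$. Its total weight is $\kappa(y,\max(y\setminus x))$. Subtracting all groups from the total weight of $U(x,\theta)$ gives the formula. ∎

To evaluate these sums, fix $\theta$ and a tame set $F\subseteq X$. For $z\in X$ and a causally maximal event $r$ of $z$, write $z\searrow_r z'$ if
$$z'=\mathit{top}_F(z\setminus\{r\})\quad\text{and}\quad z\setminus z'\subseteq\{\theta+1,\dots,r\}.$$
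Each landmark has at most $L$ outgoing steps of this kind. A *chain* from $z$ to $x$ is a sequence $z=y_0\searrow_{r_1}y_1\searrow_{r_2}\cdots\searrow_{r_k}y_k=x$ with $k\geq1$ and $r_1>\dots>r_k$.

**Lemma 4.9.** *Let $x\in F$ and $z\in X$. If $z\in U(x,\theta)$, then there is exactly one chain from $z$ to $x$, and it has $r_1=\max(z\setminus x)$. Otherwise there is none.*

*Proof.* In any chain ending in $x$, we have $x\prec y_{j-1}$ and $r_j\in y_{j-1}\setminus x\subseteq\{\theta+1,\dots,r_j\}$ for all $j$. Hence $z\in U(x,\theta)$, and $r_j=\max(y_{j-1}\setminus x)$. This determines the chain.

Conversely, let $z\in U(x,\theta)$ and $r=\max(z\setminus x)$. An event causally above $r$ would lie in $x$ and force $r\in x$. So $r$ is causally maximal in $z$. As $x\in F$ is a prefix of $z\setminus\{r\}$, the trace $z'=\mathit{top}_F(z\setminus\{r\})$ exists and $x\preceq z'$. Therefore $z\searrow_r z'$. Either $z'=x$, or $z'\in U(x,\theta)$ with $\max(z'\setminus x)<r$, and we continue by induction. ∎

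**Theorem 4.10 (Petri Net Games).** *A Petri net game with an admissible independence relation that satisfies **T** and **O** can be solved in time $(\tau+\mu)\cdot\mathrm{poly}(n,L)$.*

*Proof.* Compute $X$ and its tame sets by Lemma 4.6, and store $X$ in a trie.

Fix a player $i$, a threshold $\theta$ and one of the tame sets $F$. Give a chain that starts with $z\searrow_{r_1}$ the weight $w(z)-\kappa(z,r_1)$. Let $Z(x,r)$ be the total weight of the chains that end in $x$ and whose last index exceeds $r$. In particular $Z(x,r)=0$ for $x\notin F$. Splitting off the last step of a chain gives
$$Z(x,r)=\sum_{q>r}\ \sum_{z\searrow_q x}\big(w(z)-\kappa(z,q)+Z(z,q)\big).\tag{3}$$
By Lemmas 4.8 and 4.9, we have $\kappa(x,\theta)=Z(x,\theta)$ for every $x\in F$.

We process the landmarks in order of decreasing size, for all choices of $i$, $\theta$ and $F$ simultaneously. When $x$ is processed, the right-hand side of (3) involves only larger landmarks. So we obtain all values $Z(x,r)$ and, using any $F$ that contains $x$, all values $\kappa(x,\theta)$. We then find the winner of $x$.

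- If $x$ is maximal, we inspect one of its runs.
- If $x$ is mixed, its successors are landmarks by **L1**, and their winners are known.
- If $x$ is a player $i$ trace, then by Lemma 4.7 it is won by player $i$ iff $\kappa(x,0)>0$ for that player.

Finally, we compute the polynomially many steps $x\searrow_q x'$ and add their contributions to the sums (3) for $x'$.

We have $0\le\kappa\le|X|$, and $|Z|\le|X|^2$ by Lemma 4.9. Since $|X|\le2^R$, all numbers have polynomially many bits. The work per landmark is thus polynomial, and the last landmark processed is $\emptyset$. ∎

**Remark 4.11.** If the net has $m$ reachable mixed markings, then $\mu\le\tau m$. Indeed, a single marking is a box. If two prefixes of a maximal trace had the same marking, Lemma 4.3 would give two distinct comparable prefixes with that marking. The resulting cycle would contradict **T**.

## 5. Comparison and Lower Bounds

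We first show that no choice of stable stubborn sets achieves the bounds above. A stable reduction in the sense of [BJL+21a] assigns a set $\mathit{St}(s)$ of *stubborn* actions to each state $s$ and explores only these. Its conditions include the following two, where $v$ ranges over words of non-stubborn actions.

- **W** If $a$ is stubborn and $s\xrightarrow{va}s'$, then $s\xrightarrow{av}s'$.
- **D** If player 2 can move in $s$, then some stubborn action of player 2 is enabled in $s$ and remains enabled after every executable $v$.

**Proposition 5.1.** *For every $k\ge2$ there is a non-mixed Petri net game with $k^2$ transitions and $k^2-k+1$ maximal traces in which every stable reduction retains at least $2^k$ reachable markings.*

*Proof.* All transitions belong to player 2. The places $p_1,\dots,p_k$ and $\mathit{lock}$ hold one token each, and $q_1,\dots,q_k$ are empty. The transition $a_j$ moves the token from $p_j$ to $q_j$. For $i\neq j$, the transition $d_{ij}$ consumes tokens from $p_i$, $q_j$ and $\mathit{lock}$. Transitions are independent if they touch disjoint sets of places. There is one maximal trace for each $d_{ij}$, and one that contains none of them.

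Let $s$ be reached by firing some, but not all, of the $a_j$. The action $b$ given by **D** consumes from some marked place $p_i$. The transition $a_i$ either equals $b$ or disables it, so $a_i$ is stubborn. Suppose that another enabled $a_j$ is not stubborn. The word $a_jd_{ij}$ is executable while $d_{ij}$ is disabled in $s$. By **W**, $d_{ij}$ is not stubborn. But $a_jd_{ij}$ disables $b$, contrary to **D**. Hence every enabled $a_j$ is stubborn, and every subset of the $a_j$ can be fired in the reduced game. ∎

Next we show that the term $\mu$ cannot be removed from Theorem 4.10.

**Theorem 5.2 (Hardness with Few Traces).** *Solving Petri net games is PSPACE-complete for acyclic safe nets without weights or inhibitor arcs in which $\mathit{Goal}$ is closed under firing, $L\le|A|$ and $\tau\le|A|$.*

*Proof.* Membership follows by recursive evaluation, since plays are short. For hardness, take a formula $\exists x_1\forall y_1\cdots\exists x_k\forall y_k\,\psi$ with $\psi$ in conjunctive normal form.

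*Construction.* The places are $\mathit{run}$, $\mathit{win}$, $c_0,\dots,c_{k+1}$, and $\mathit{off}_\ell$ and $\mathit{on}_\ell$ for each literal $\ell$. Initially $\mathit{run}$, $c_0$ and all $\mathit{off}_\ell$ are marked. The goal is to mark $\mathit{win}$.

The transition $\mathit{set}_\ell$ moves the token from $\mathit{off}_\ell$ to $\mathit{on}_\ell$. It belongs to player 1 for literals of the $x_j$, and to player 2 for literals of the $y_j$. For $1\le j\le k+1$, the player 1 transition $\mathit{tick}_j$ moves the token from $c_{j-1}$ to $c_j$.

The remaining transitions are *exits*. Each consumes the token in $\mathit{run}$ and the tokens listed below, where $1\le j\le k$ and $C$ is a clause. The exits of player 1 mark $\mathit{win}$, and those of player 2 produce nothing.

| Exit | Owner | Also consumes |
|---|---|---|
| $\mathit{both}_j$ | 2 | $\mathit{on}_{x_j},\ \mathit{on}_{\neg x_j}$ |
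| $\mathit{none}_j$ | 2 | $c_j,\ \mathit{off}_{x_j},\ \mathit{off}_{\neg x_j}$ |
| $\mathit{false}_C$ | 2 | $c_{k+1}$ and $\mathit{off}_\ell$ for all $\ell\in C$ |
| $\mathit{force}_j$ | 1 | $c_j,\ \mathit{off}_{y_j},\ \mathit{off}_{\neg y_j}$ |
| $\mathit{end}$ | 1 | $c_{k+1}$ |

Transitions are independent if they touch disjoint sets of places. Each transition fires at most once.

*Number of traces.* A run contains at most one exit. A maximal run contains exactly one, since until an exit fires, some tick or $\mathit{end}$ is enabled. The exit determines the other transitions of the run. The transition $\mathit{set}_\ell$ occurs unless the exit consumes $\mathit{off}_\ell$, and $\mathit{tick}_j$ occurs unless the exit consumes some $c_i$ with $i<j$. If two transitions of the run are dependent, then one consumes a token produced by the other, so their order is forced. Hence there is at most one maximal trace for each exit.

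*Suppose that the formula is true.* Player 1 regards the first literal of $y_j$ to be set as the value of $y_j$. In round $j$, she sets the literal of $x_j$ prescribed by a winning strategy for the formula, and then fires $\mathit{tick}_j$. She repeats each proposal until it is executed. She then proposes $\mathit{force}_j$ for as long as it is enabled, so that either she wins or $y_j$ has a value. After round $k$ she fires $\mathit{tick}_{k+1}$ and $\mathit{end}$.

The exits $\mathit{both}_j$ and $\mathit{none}_j$ are never enabled. When $c_{k+1}$ is marked, every clause contains a literal that has been set, so no $\mathit{false}_C$ is enabled either. Player 2 has only finitely many other moves. Hence player 1 wins.

*Suppose that the formula is false.* Player 2 fires one of his exits whenever he can, and this wins for him. Otherwise, if some $\mathit{force}_j$ is enabled, he sets the literal of $y_j$ prescribed by a refuting strategy. In all other cases he accepts the proposal.

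The prescribed literal is well defined. None of his exits has been enabled so far, so exactly one literal of each of $x_1,\dots,x_j$ has been set. Under this strategy no $\mathit{force}_j$ fires. If $c_{k+1}$ becomes marked before an exit fires, then either some $\mathit{both}_j$ is enabled or exactly one literal of every variable is set. In the latter case the assignment falsifies a clause $C$, and $\mathit{false}_C$ is enabled. So $\mathit{end}$ does not fire either, and player 1 loses. ∎

In this net a trace is determined by its set of transitions, so $\mu\le2^{4k}\cdot\mathrm{poly}(n)$. An algorithm running in time $\mathrm{poly}(n,L,\tau)\cdot(\mu+2)^{o(1)}$ would therefore decide 3-SAT on $k$ variables in time $2^{o(k)}$, contrary to the exponential time hypothesis.

Finally, Condition **P** cannot simply be dropped. Hardness appears as soon as transitions that produce tokens in a common place are declared independent. A related hardness result for conflicting extensions in net unfoldings appears in [NRS+18].

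**Proposition 5.3.** *Unless P = NP, the maximal traces of terminating Petri nets with inhibitor arcs, under arbitrary independence relations, cannot be listed in time $\mathrm{poly}(n,L,\tau)$.*

*Proof.* Given a formula in conjunctive normal form, take an empty place for each variable and each clause. Each literal has a transition that adds a token to the place of its variable and to the places of the clauses containing it. A final transition consumes a token from every clause place, and is inhibited by two tokens in any variable place. Private input tokens make each transition fire at most once.

The literal transitions satisfy Definition 2.2, so we may declare them pairwise independent. The final transition can fire iff the formula is satisfiable. If it is unsatisfiable, then $\tau=1$. We could thus run the supposed algorithm with the time limit for $\tau=1$. The formula is unsatisfiable iff the algorithm finishes and no output contains the final transition. ∎

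## 6. Conclusion

Maximal traces can be listed with polynomial delay and polynomial space in the standard models of blocking concurrency. The NP-hard subproblems of earlier algorithms can therefore be avoided. The same cost per trace suffices for games in which the players never move in the same state. For general Petri net games it suffices to pay also for the mixed traces, and some such payment is necessary unless P = PSPACE.

These are worst-case results. We have not implemented the algorithms or optimised their polynomial factors, and stateful methods remain preferable when there are far more traces than states. Two questions remain open. The first is whether the time bound of Theorem 4.10 can be achieved in polynomial space. The second is what the corresponding guarantee should be for cyclic games with mixed states.
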